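\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Wind}{\operatorname{Wind}}

\title{Logarithmic transport at topological phase transitions \\ of ergodic chiral Jacobi operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
At a topological phase transition of an ergodic one-dimensional chiral Hamiltonian, a wave packet spreads at least logarithmically, whatever the correlations of the disorder and the number of channels. If the hoppings are log-integrable, the $q$-th moment of the position, $q>1$, reaches $(\log T)^{q-1-o(1)}$ along a sequence of times. For a single channel with mixing hoppings, the moment is bounded below at all large times by the power $1-q$ of the number of states per site with energy less than $1/T$. Examples show that this bound is attained, that the exponent $q-1$ is optimal, and that the all-time bound fails without mixing. The proofs rest on a sum rule which bounds the change of a local winding number by the transported mass.
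\end{abstract}

\section{Introduction and resum\'e}

One-dimensional Hamiltonians with a chiral symmetry carry an integer winding number which survives strong disorder \cite{MSHP,PS,GS}. It cannot change along a path of uniformly localized systems \cite{PS,SSt}, and one would like to know how fast a wave packet spreads where it does change. Bagrets, Altland and Kamenev \cite{BAK} predicted a logarithmic law of Sinai type. A rigorous bound was obtained by Markovi\'c and Schulz-Baldes \cite{MS}. For $N$ sites with i.i.d.\ hoppings in an interval $[a,b]$, $a>0$, and for $\log T$ of order $N^\alpha$ with $\alpha>\frac12$, they show that the $q$-th moment of the position is at least of order $(\log T)^{(q-1)/\alpha}$. Their proof describes the lowest eigenfunction by the fluctuation theory of random walks. It is therefore tied to independent hoppings, to a single channel and to a finite sample. This paper proves logarithmic transport without these three restrictions, and determines the best exponent that holds in this generality.

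\vspace{.2cm}

The results can also be read as a Lieb--Schultz--Mattis theorem for the dynamics. A shift by one site exchanges the two phases of a chiral chain, so a law which is invariant under this shift belongs to neither. This principle is well known in the physics literature \cite{FHEA,KNS}, as is the role of an odd number of channels \cite{BMSA}, and it was recently used to predict power-law correlations \cite{PSMW}. Rigorous lower bounds on transport in one dimension usually start from bounds on transfer matrices near a critical energy \cite{JSS,DT}. Those derived from a jump of the Chern number \cite{GKS,PRR} concern random models to which localization theory applies. The only spectral input used here is the modulus of continuity of the density of states at zero. For i.i.d.\ hoppings it is given by Dyson's singularity \cite{Dys,KV,DSS}.

\vspace{.2cm}

The Hamiltonians act on $\ell^2(\ZM,\CM^W)$ by
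$$
(H\phi)_n\;=\;t_{n+1}^*\phi_{n+1}+v_n\phi_n+t_n\phi_{n-1}\;,
$$
with invertible $t_n$ and selfadjoint $v_n$, all of norm at most $b$. The sequence $(t_n,v_n)_{n\in\ZM}$ is stationary and ergodic under the shift by two sites. Chirality means $JHJ=-H$, where $J=\oplus_nJ_n$ with fixed selfadjoint unitaries $J_n=J_{n+2}$. We call $H$ a {\it chain} if $W=1$, $v_n=0$, $t_n>0$ and $J_n=(-1)^n$. A chain defines a walk $w$ by
$$
w_0\;=\;0\;,\qquad w_n-w_{n-1}\;=\;(-1)^{n-1}\log t_n\;.
$$
Let $\chi_S$ be the projection on the sites in $S\subset\ZM$, let $P_n=\chi_{[n,\infty)}$, and write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. With $p_T(x,y)=\int_0^T\frac{dt}{T}\,\|\chi_xe^{-\imath Ht}\chi_y\|_2^2$, the moments and the tail of the displacement are
$$
M_q(T)\;=\;\frac12\sum_{y=0,1}\sum_x|x-y|^q\,\EM\,p_T(x,y)\;,
\qquad
Q_T(L)\;=\;\frac12\sum_{y=0,1}\,\sum_{|x-y|\geq L}\EM\,p_T(x,y)\;.
$$
States of energy at most $\eta$ are counted by
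$$
m_\eta(S)\;=\;\Tr\Big(\chi_S\,\frac{\eta^2}{\eta^2+H^2}\Big)\;,
\qquad
\varrho(\eta)\;=\;\tfrac12\,\EM\,m_\eta(\{0,1\})\;.
$$
The winding number is
\begin{equation}
\label{eq-Wind}
\Wind(H)\;=\;\lim_{\eta\downarrow0}\EM\,\nu_\eta(P_0)\;,
\qquad
\nu_\eta(P)\;=\;\frac12\Tr\Big(J\,[P,H]\,\frac{H}{\eta^2+H^2}\Big)\;,
\end{equation}
whenever the limit exists. For invertible $H$ this is the usual trace formula for the index. For a chain it equals $1$ if $\EM\log t_0>\EM\log t_1$ and $0$ under the reverse inequality, see Remark~\ref{rem-Wind}. A {\it critical family} is one of the following.
\begin{itemize}
\item[(S)] A single self-dual Hamiltonian: $W$ is odd, $J_{n+1}=-J_n$, and the law of the coefficients is invariant under the shift by one site.
\item[(P)] A path $(H_\lambda)_{\lambda\in[0,1]}$ with common $b$ and $J$, whose coefficients are almost surely continuous in $\lambda$, and whose ends have distinct integer winding numbers.
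\end{itemize}
In case (P), the symbols $M_q$, $Q_T$ and $\varrho$ in the theorems denote suprema over $\lambda$, and hypotheses are meant uniformly in $\lambda$. The infinite-volume version of the model of \cite{MS} is of type (S). The first result uses the following condition, which holds for every strongly mixing sequence, however slow the rate.
\begin{itemize}
\item[(M)] For each $\epsilon>0$ there is an integer $K$ such that $|\PM(A\cap B)-\PM(A)\PM(B)|\leq\epsilon$ whenever, for some $R\geq1$, the events $A$ and $B$ depend on the hoppings in two intervals of length at most $R$ at distance at least $KR$.
\end{itemize}

\begin{theo}
\label{theo-Mixing}
Consider a critical family of chains satisfying {\rm (M)} and set $\ell(T)=1/\varrho(1/T)$. There are $c>0$ and $L_0$ such that
$$
Q_T(L)\;\geq\;\frac cL\qquad\mbox{for all integers } L \mbox{ with } L_0\leq L\leq c\,\ell(T)\;.
$$
Hence, for $q>1$ and all large $T$,
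$$
M_q(T)\;\geq\;c_q\,\ell(T)^{q-1}\;,
$$
and in case {\rm (S)} also $M_1(T)\geq c_1\log\ell(T)$. If $R^{-\alpha}\max_{0\leq x\leq R}|w_x|$ is tight for some $\alpha>0$, the same holds with $\ell(T)=(\log T)^{1/\alpha}$.
\end{theo}

No density, lower bound or moment condition is imposed on the hoppings. If $\log t_n$ is integrable, then $\ell(T)\geq c\log T$, and in case (S) even $M_q(T)/(\log T)^{q-1}\to\infty$, see Lemma~\ref{lem-DOS}. For the hoppings of \cite{MS} one may take $\alpha=\frac12$, which gives $M_q(T)\geq c_q(\log T)^{2q-2}$ at all large times. This also rules out the threshold $q=2$ for the growth of the moments that was proposed on heuristic grounds in \cite{KL}.

The second result needs nothing beyond ergodicity and allows any number of channels.

\begin{theo}
\label{theo-Ergodic}
For every critical family, every $q>1$ and every increasing sequence $T_k\to\infty$,
\begin{equation}
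\label{eq-Series}
\sum_k\varrho(1/T_k)^{1-\frac1q}\,M_q(T_{k+1})^{\frac1q}\;=\;\infty\;.
\end{equation}
In particular, if $\varrho(1/T)\leq C(\log T)^{-1/\alpha}$ for some $\alpha>0$, then
$$
\limsup_{T\to\infty}\;\frac{\log M_q(T)}{\log\log T}\;\geq\;\frac{q-1}{\alpha}\;.
$$
This applies with $\alpha=1$ as soon as $\EM\log|\det t_n|\geq-C$.
\end{theo}

One would like to have a larger exponent, and a bound at all times under ergodicity alone. Neither is possible.

\begin{theo}
\label{theo-Optimal}
{\rm (i)} Let $0<\beta<2$ and consider the chain with i.i.d.\ hoppings $t_n=e^{-h_n}$, where $\PM(h_n>s)=(1+s)^{-\beta}$ for $s\geq0$. Then $Q_T(L)\leq C/L$ for all $T$ and $L$. For $q>1$ and large $T$,
$$
M_q(T)\;\asymp\;\varrho(1/T)^{1-q}\;\asymp\;(\log T)^{\beta(q-1)}\;,
\qquad
M_1(T)\;\asymp\;\log\log T\;.
$$
{\rm (ii)} For every function $\varphi$ with $\varphi(T)\to\infty$ there are a chain of type {\rm (S)} with $\EM|\log t_0|\leq1$ and times $T_n\to\infty$ such that $M_q(T_n)\leq\varphi(T_n)$ for all $n\geq q$.
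\end{theo}

The hoppings in (i) are log-integrable for $\beta>1$, so letting $\beta\downarrow1$ shows that the exponent $q-1$ is optimal. Their density of states was studied in \cite{KB}.

The last result returns to the quantity of \cite{MS}. For $N=2N'$, let $H^N$ be the restriction of a chain to $\{1,\ldots,N\}$, let $\phi(t)=e^{-\imath H^Nt}\,2^{-\frac12}(|N'\rangle+|N'+1\rangle)$, and set
$$
M^N_q(T)\;=\;\EM\int_0^T\frac{dt}{T}\,\sum_n|n-N'|^q\,|\phi_n(t)|^2\;.
$$

\begin{theo}
\label{theo-Finite}
Consider a chain for which, with some $\alpha>0$, the process $(R^{-\alpha}w_{\lfloor Rs\rfloor})_{s\in[0,1]}$ converges in law to a continuous process whose support consists of all continuous paths starting at $0$. Then, for $q>1$ and all large $N$ and $T$,
$$
M^N_q(T)\;\geq\;c_q\,\min\big\{N,(\log T)^{1/\alpha}\big\}^{q-1}\;.
$$
\end{theo}

By Donsker's theorem this applies with $\alpha=\frac12$ to the model of \cite{MS}. It contains their main theorem and removes the relation between $N$ and $T$. It also covers long-range correlated hoppings whose walk converges to a fractional Brownian motion.

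\vspace{.2cm}

The mechanism behind Theorems~\ref{theo-Mixing} and \ref{theo-Ergodic} is as follows. The number $\nu_\eta(P_n)$ is a local winding number at the bond $n$, a version of the mean chiral displacement of \cite{Car}. It can differ from an integer, or change as $\eta$ is lowered to $1/T$, only if states of energy below $\eta$ cross that bond before time $T$. If too little mass crosses, the local winding number converges to an integer, which criticality forbids. For a mixing chain one can say more. There is an $\eta$ at which low-energy states are a distance of order $L$ apart and the local winding numbers decorrelate on the same scale. At energy $1/T$, on the other hand, they are nearly constant on that scale. So a mass of order one per $L$ sites must have moved a distance $L$.

Section~\ref{sec-Chiral} contains the deterministic statements and Section~\ref{sec-Prob} the probabilistic ones. The lower bounds are proved in Section~\ref{sec-Dynamics}. Section~\ref{sec-Optimal} proves Theorem~\ref{theo-Optimal} and lists what remains open.

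\section{Chiral Jacobi matrices}
\label{sec-Chiral}

Throughout this section the coefficients are fixed and $C$ denotes absolute constants. Set $G_\eta=\eta(\eta+\imath H)^{-1}$. Then $JG_\eta J=G_\eta^*$ and $\Re e\,G_\eta=G_\eta^*G_\eta=\eta^2(\eta^2+H^2)^{-1}$. The function $m_\eta$ increases with $\eta$ and satisfies $m_{2\eta}\leq4m_\eta$. Let $H_I$ be the restriction of $H$ to a finite interval $I$. Removing the two bonds at the ends of $I$ changes the contraction $G_\eta$ by an operator of rank at most $4W$, so that
\begin{equation}
\label{eq-Rank}
\big|m_\eta(I)-\Tr\,\eta^2(\eta^2+H_I^2)^{-1}\big|\;\leq\;8W\;.
\end{equation}

\subsection{The local winding number}

A {\it cut} is an orthogonal projection $P$ which commutes with $J$ and all $\chi_x$, and for which $[P,H]$ has finite rank. The real number $\nu_\eta(P)$ in \eqref{eq-Wind} is additive in $P$. If $P\leq\chi_S$ with $S$ finite, cyclicity of the trace and $JH=-HJ$ give $\nu_\eta(P)=\Tr(JPH^2(\eta^2+H^2)^{-1})$. Thus
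\begin{equation}
\label{eq-Charge}
|\nu_\eta(P)-\Tr(JP)|\;\leq\;m_\eta(S)\;.
\end{equation}

\begin{lemma}
\label{lem-Quant}
Let $P$ be a cut such that $B=(1-P)HP$ vanishes on $\ker(J+1)$. Set $D=H-B-B^*$ and $g=\eta(\eta^2+D^2)^{-1}$. Let $c_j$ be the singular values of $g^{\frac12}Bg^{\frac12}$ and $d_j=c_j^2/(1+c_j^2)$. Then
$$
\nu_\eta(P)\;=\;\sum_jd_j\;,
\qquad
\|PG_\eta(1-P)\|_2^2\;=\;\tfrac12\|[P,G_\eta]\|_2^2\;=\;\sum_jd_j(1-d_j)\;.
$$
Moreover, one always has
\begin{equation}
\label{eq-Quant}
\dist(\nu_\eta(P_0),\ZM)\;\leq\;2\,\|[P_0,G_\eta]\|_2^2+9\,m_\eta(0)\;.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Put $Z=(\eta+\imath D)^{-1}$ and $Y=g^{\frac12}Bg^{\frac12}$. The operator $D$ commutes with $P$ and anticommutes with $J$, and $B$ maps $\ker(J-1)$ to $\ker(J+1)$. Hence $BZB=0$, $BZB^*=BgB^*$ and $B^*ZB=B^*gB$. Summing the resolvent series gives
\begin{equation}
\label{eq-Schur}
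(1-P)G_\eta P\;=\;-\imath\eta\,Z\,g^{-\frac12}\,Y(1+Y^*Y)^{-1}g^{-\frac12}Z
\end{equation}
for large $\eta$, and then for all $\eta>0$ by analyticity. Since $\eta^{\frac12}Zg^{-\frac12}$ is unitary, the squared Hilbert--Schmidt norm of \eqref{eq-Schur} is $\sum_jd_j(1-d_j)$. The other off-diagonal block has the same norm because $JG_\eta J=G_\eta^*$. Next, $J[P,H]=B+B^*$, and the product of $B^*$ with an even function of $H$ has trace zero. Therefore \eqref{eq-Schur} yields
$$
\nu_\eta(P)\;=\;\Re e\;\frac{\imath}{\eta}\Tr(B^*G_\eta)\;=\;\Tr\big(Y^*Y(1+Y^*Y)^{-1}\big)\;=\;\sum_jd_j\;.
$$
In particular $\dist(\nu_\eta(P),\ZM)\leq2\sum_jd_j(1-d_j)=\|[P,G_\eta]\|_2^2$. This applies to $P=P_1+\frac12\chi_0(1+J)$. As $0\leq P_0-P\leq\chi_0$, one has $\|[P_0-P,G_\eta]\|_2^2\leq4m_\eta(0)$, and \eqref{eq-Quant} follows with \eqref{eq-Charge}.
\hfill$\Box$

\subsection{A sum rule for the time evolution}

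For $\eta\geq1/T$ introduce the low-energy filter and the filtered transition probabilities
$$
u(E)\;=\;\int_0^{1/\eta}\!\!\eta\,e^{-s(\eta+\imath E)}ds\;=\;\frac{\eta\,(1-e^{-1-\imath E/\eta})}{\eta+\imath E}\;,
\qquad
\pi(x,y)\;=\;\int_0^T\frac{dt}{T}\,\|\chi_xu(H)e^{-\imath Ht}\chi_y\|_2^2\;.
$$
Conjugation by $J$ maps $u(H)e^{-\imath Ht}$ to its adjoint, so $\pi$ is symmetric. The second expression for $u$, and Jensen's inequality applied to the first, give
\begin{equation}
\label{eq-Pi}
\sum_y\pi(x,y)\;\leq\;2\,m_\eta(x)\;,
\qquad
\pi(x,y)\;\leq\;2\,p_{2T}(x,y)\;.
\end{equation}

\begin{proposi}
\label{prop-SumRule}
Let $1/T\leq\eta'\leq\eta$ and let $S$ be an interval or a half-line. Then
$$
|\nu_{\eta'}(\chi_S)-\nu_\eta(\chi_S)|\,+\,\|[\chi_S,G_\eta]\|_2^2\;\leq\;C\,\Phi(S)\;,
\qquad
\Phi(S)\;=\;\sum_{x\in S,\;y\notin S}\pi(x,y)\;.
$$
\end{proposi}

\noindent{\bf Proof.} Write $P=\chi_S$. Left and right multiplication by $H$ are commuting selfadjoint operators on the Hilbert--Schmidt class. Let $\mu$ be their joint spectral measure for the vector $[P,H]$. As is well known \cite{BiS}, every $f\in C^1$ satisfies
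\begin{equation}
\label{eq-DOI}
\|[P,f(H)]\|_2^2\;=\;\int\Big|\frac{f(E)-f(E')}{E-E'}\Big|^2\mu(dE,dE')\;.
\end{equation}
For polynomials this follows from $[P,H^j]=\sum_{i=0}^{j-1}H^i[P,H]H^{j-1-i}$, and in general by approximation in $C^1$.

We first show that, for $k\in C^1$ with $|k|\leq C$ and $|k'|\leq CT$,
\begin{equation}
\label{eq-Filter}
\|[P,(uk)(H)]\|_2^2\;\leq\;C\int_0^T\frac{dt}{T}\,\|[P,u(H)e^{-\imath Ht}]\|_2^2\;=\;2C\,\Phi(S)\;.
\end{equation}
Fix $E,E'$, and set $\xi=\min\{1,T|E-E'|\}$ and $z=\int_0^T\frac{dt}{T}e^{-\imath(E-E')t}$. Then $|1-z|\leq2\xi$ and $1-|z|^2\geq\xi^2/C$. Moreover,
\begin{align*}
\int_0^T\frac{dt}{T}\,\big|u(E)e^{-\imath Et}-u(E')e^{-\imath E't}\big|^2
&\;=\;|zu(E)-u(E')|^2+(1-|z|^2)\,|u(E)|^2\;,\\
|(uk)(E)-(uk)(E')|&\;\leq\;C\,|zu(E)-u(E')|+C\,\xi\,|u(E)|\;.
\end{align*}
Together with \eqref{eq-DOI} this proves \eqref{eq-Filter}. The choice $k(E)=(1-e^{-1-\imath E/\eta})^{-1}$ gives the bound on $[P,G_\eta]$.

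Now let $f$ be a real odd polynomial and $f_1(E)=f(E)/E$. For odd $j$, moving $H^i$ past $J$ produces the signs $(-1)^i$, $0\leq i<j$, whose sum is $1$. Hence
$$
\Tr\big(J[P,f(H)]f(H)\big)\;=\;\Tr\big(J[P,H]f_1(H)f(H)\big)\;.
$$
Only the off-diagonal blocks of $f(H)$ contribute on the left. Therefore
$$
\big|\Tr\big(J[P,H]f_1(H)f(H)\big)\big|\;\leq\;\|[P,f(H)]\|_2^2\;,
$$
and this extends to real odd $f\in C^1$. Take
$$
f(E)\;=\;\frac{(\eta^2-\eta'^2)^{\frac12}\,E}{(\eta'^2+E^2)^{\frac12}(\eta^2+E^2)^{\frac12}}\;.
$$
The trace then equals $2\nu_{\eta'}(P)-2\nu_\eta(P)$. The quotient $k=f/u$ satisfies $|k|\leq C$ and $|k'|\leq C/\eta'\leq CT$, so \eqref{eq-Filter} concludes the proof.
\hfill$\Box$

\subsection{Zero energy solutions and continued fractions}
\label{sec-Fractions}

In this subsection $H$ is a chain. The numbers $\psi_x=\exp((-1)^xw_x)$ satisfy $t_x\psi_{x-1}\psi_x=1$. On each sublattice they are the moduli of a zero energy solution. For a finite interval $I$ set
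$$
\Lambda(I)^2\;=\;\sum_{x\in I\text{ even}}\psi_x^2\;\sum_{y\in I\text{ odd}}\psi_y^2\;.
$$
This is the product of norms familiar from \cite{JL}. It increases with $I$ and depends only on the hoppings within $I$.

Let $\gamma_x$ be the diagonal entry at $x$ of $(\eta+\imath H_{[x,\infty)})^{-1}$. It is positive, and the Schur complement formula gives $1/\gamma_x=\eta+t_{x+1}^2\gamma_{x+1}$. Put $a_x=\eta\psi_x^2$ and $r_x=\psi_x^2/\gamma_x$, and define $l_x$ in the same way from $(-\infty,x]$. Then
\begin{equation}
\label{eq-Fraction}
r_x=a_x+\frac1{r_{x+1}}\;,\qquad
l_x=a_x+\frac1{l_{x-1}}\;,\qquad
m_\eta(x)=\frac{a_x}{a_x+1/r_{x+1}+1/l_{x-1}}\;.
\end{equation}
These formulas also hold for a finite chain, with $1/r$ and $1/l$ equal to zero beyond its ends. For even $n$, Lemma~\ref{lem-Quant} applies to $P_n$ with $B$ of rank one and gives
\begin{equation}
\label{eq-NuChain}
\nu_\eta(P_n)\;=\;\frac1{1+l_{n-1}r_n}\;,
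\qquad
\|P_nG_\eta(1-P_n)\|_2^2\;=\;\nu_\eta(P_n)\big(1-\nu_\eta(P_n)\big)\;.
\end{equation}
Write $x\equiv y$ for sites of equal parity. Iterating $1/r_y\leq r_{y+1}$ and ending with $1/r_z\leq1/a_z$ shows
\begin{equation}
\label{eq-rBound}
r_x\;\leq\;\sum_{x\leq y<z,\;y\equiv x}a_y\,+\,\frac1{a_z}\qquad\mbox{for }z>x\,,\;z\not\equiv x\;,
\end{equation}
and the mirror image holds for $l_x$. Inserted in \eqref{eq-Fraction}, this yields
\begin{align}
\frac{\psi_x^2}{m_\eta(x)}&\;\leq\;\sum_{z'<y<z,\;y\equiv x}\psi_y^2\,+\,\frac1{\eta^2\psi_z^2}+\frac1{\eta^2\psi_{z'}^2}
&&\mbox{for }z'<x<z\,,\;z\equiv z'\not\equiv x\;,
\label{eq-mLower}\\
\frac{m_\eta(x)}{\psi_x^2}&\;\leq\;\eta^2\sum_{x<y<z,\;y\not\equiv x}\psi_y^2\,+\,\frac1{\psi_z^2}
&&\mbox{for }z>x\,,\;z\equiv x\;.
\label{eq-mUpper}
\end{align}

\begin{rem}
\label{rem-Wind}
{\rm If $\EM\log t_0>\EM\log t_1$, then $w$ has a negative drift. By \eqref{eq-rBound}, $r_0$ and $l_{-1}$ tend to $0$ with $\eta$, so $\Wind(H)=1$. Under the reverse inequality $r_1$ and $l_{-2}$ tend to $0$, so $\Wind(H)=0$.}
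\hfill$\diamond$
\end{rem}

The next lemma says that an interval with $\eta\Lambda(I)$ bounded contains few low-energy states, while one with $\eta\Lambda(I)$ large screens whatever lies behind it.

\begin{lemma}
\label{lem-Screen}
Let $I=[n,n')$ have even length and set $\kappa=\eta^2\Lambda(I)^2$.

\noindent{\rm (i)} $m_\eta(I)\leq8+2\kappa$.

\noindent{\rm (ii)} Restricting the chain to $I$ changes $r_n$ and $l_{n'-1}$ by a factor of at most $1+1/\kappa$.

\noindent{\rm (iii)} $\|\chi_IG_\eta(1-P_n)\|_2^2\geq(1-1/\kappa)\,\|P_nG_\eta(1-P_n)\|_2^2$.
\end{lemma}

\noindent{\bf Proof.} Solving the recurrence at zero energy shows that, for $x\leq y$, the entry $H_I^{-1}(x,y)$ has modulus $\psi_x\psi_y$ if $x\equiv n\not\equiv y$ and vanishes otherwise. Thus $\|H_I^{-1}\|_2^2\leq2\Lambda(I)^2$, and (i) follows from \eqref{eq-Rank}. Next set
$$
\begin{pmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{pmatrix}
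\;=\;
\begin{pmatrix}a_n&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_{n'-1}&1\\1&0\end{pmatrix}\;.
$$
The determinant is $1$. Multiplying the factors in pairs shows $\mathsf B\geq\sum_{x\equiv n}a_x$ and $\mathsf C\geq\sum_{x\not\equiv n}a_x$, with sums over $I$. Hence $\mathsf B\mathsf C\geq\kappa$. By \eqref{eq-Fraction},
$$
\mathsf Ar_{n'}+\mathsf B\;=\;r_n\prod_{x\in I}r_{x+1}\;,
\qquad
\mathsf Cr_{n'}+\mathsf D\;=\;\prod_{x\in I}r_{x+1}\;.
$$
So $r_n$ lies between $\mathsf B/\mathsf D$ and $\mathsf A/\mathsf C$. The latter is its value for the restricted chain, and the ratio of the two is $1+1/(\mathsf B\mathsf C)$. With the mirror argument this gives (ii).

The range of $P_nG_\eta(1-P_n)$ is spanned by $\zeta^n=(\eta+\imath H_{[n,\infty)})^{-1}|n\rangle$. One has $\|\zeta^x\|^2=\gamma_x/\eta$ and $P_{x+1}\zeta^x=-\imath t_{x+1}\gamma_x\zeta^{x+1}$. Consequently
$$
\frac{\|P_{n'}\zeta^n\|^2}{\|\zeta^n\|^2}\;=\;\prod_{x\in I}\frac1{r_xr_{x+1}}\;=\;\frac{r_{n'}}{(\mathsf Ar_{n'}+\mathsf B)(\mathsf Cr_{n'}+\mathsf D)}\;\leq\;\frac1{\mathsf B\mathsf C}\;,
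$$
which proves (iii).
\hfill$\Box$

\section{Probabilistic estimates for stationary coefficients}
\label{sec-Prob}

In this section and the next, $\varrho$, $M_q$ and $Q_T$ refer to one member of the family unless stated otherwise.

\subsection{States near zero energy}

As the $t_n$ are invertible, $\ker H$ has dimension at most $2W$. By stationarity it carries no density, so $\varrho(\eta)\to0$ as $\eta\to0$. Along a path, $\varrho(\eta)$ and $\EM\nu_\eta(P_0)$ are jointly continuous in $\lambda$ and $\eta>0$ by strong resolvent convergence. By Dini's theorem, $\varrho(\eta)\to0$ uniformly in $\lambda$. The following is the log-H\"older continuity of Craig and Simon \cite{CS}, and we recall the short argument.

\begin{lemma}
\label{lem-DOS}
If $\EM\log|\det t_n|\geq-C$, then $\int_0^1\varrho(s)\frac{ds}s\leq C'$, with $C'$ depending only on $C$, $b$ and $W$. Hence $\varrho(1/T)\log T$ is at most $C'$ and tends to $0$.
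\end{lemma}

\noindent{\bf Proof.} Let $I=[1,N]$. Deleting the first block row and the last block column of $\eta+\imath H_I$ leaves a block triangular matrix with diagonal $\imath t_2,\ldots,\imath t_N$. Its determinant is bounded by the product of the $(N-1)W$ largest singular values of $\eta+\imath H_I$, and the other $W$ are at least $\eta$. Thus
$$
\int_\eta^1\Tr\frac{s^2}{s^2+H_I^2}\,\frac{ds}s\;=\;\log\frac{|\det(1+\imath H_I)|}{|\det(\eta+\imath H_I)|}
\;\leq\;NW\log(1+3b)-W\log\eta-\sum_{n=2}^N\log|\det t_n|\;.
$$
Take expectations, divide by $N$, use \eqref{eq-Rank}, and let $N\to\infty$ and then $\eta\to0$. The last claims follow because $\varrho$ is increasing.
\hfill$\Box$

\vspace{.2cm}

In case (S) the unit shift reverses $J$, so $\nu_\eta(P_1)$ has the law of $-\nu_\eta(P_0)$. Then \eqref{eq-Charge} with $P=\chi_0$ gives
\begin{equation}
\label{eq-Half}
|2\,\EM\,\nu_\eta(P_0)-\Tr J_0|\;\leq\;\varrho(\eta)\;,
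\end{equation}
and $\Tr J_0$ is odd.

\subsection{Decorrelation of the local winding number}

Let $H$ be a chain. For $I_L=[-L,L)$ set
$$
\theta_L(\eta)\;=\;\EM\,\frac{m_\eta(I_L)}{1+m_\eta(I_L)}\;\leq\;2L\,\varrho(\eta)\;.
$$
This function is continuous and increases strictly from $0$ to $2L/(2L+1)$. Note that $\EM\min\{1,m_\eta(I_L)\}\leq2\theta_L(\eta)$. Let $\Delta$ be the union of $k$ consecutive translates of $I_L$. The sum of $m_\eta/(1+m_\eta)$ over these translates is at most $\min\{k,m_\eta(\Delta)\}$. By Lemma~\ref{lem-Screen}(i), for every $\kappa>0$,
\begin{equation}
\label{eq-Theta}
\theta_L(\eta)\;\leq\;\frac{8+2\kappa}k\,+\,\PM\big(\eta^2\Lambda(\Delta)^2>\kappa\big)\;.
\end{equation}
Given $\eta$ and $\delta$, call an interval $I$ {\it opaque} if $\eta^2\Lambda(I)^2>1/\delta$.

\begin{lemma}
\label{lem-Decor}
Assume {\rm (M)} and let $0<\delta<\frac1{10}$. There is $C_\delta$, depending only on $\delta$ and the constants in {\rm (M)}, with the following property. If $\theta_L(\eta)=\delta$, then for some even $R\in[2L,C_\delta L]$ the interval $[0,R)$ is opaque with probability at least $1-\delta$, and
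$$
\EM\big(\nu_\eta(P_0)(1-\nu_\eta(P_R))\big)\;\geq\;\bar\nu(1-\bar\nu)-10\,\delta\;,
\qquad
\bar\nu=\EM\,\nu_\eta(P_0)\;.
$$
\end{lemma}

\noindent{\bf Proof.} Use \eqref{eq-Theta} with $\kappa=1/\delta$ and $k=\lceil(16+4/\delta)/\delta\rceil$. It shows that $\Delta$ is opaque with some probability $p\geq\delta/2$. Let $K$ correspond to $\epsilon=\delta^3/8$ in (M). Take $j=\lceil4/\delta^2\rceil$ even translates of $\Delta$ at mutual distances at least $K|\Delta|$. By Chebyshev's inequality, the probability that none of them is opaque is at most $1/(jp)+\epsilon/p^2\leq\delta$. As $\Lambda$ is monotone, there is an even $R_1$, bounded by a multiple of $L$, such that $[0,R_1)$ and $[-R_1,0)$ are each opaque with probability at least $1-\delta$.

Let $\nu^\circ\in[0,1]$ be the value of $\nu_\eta(P_0)$ for the chain restricted to $[-R_1,R_1)$. If both intervals are opaque, Lemma~\ref{lem-Screen}(ii) and \eqref{eq-NuChain} give $|\nu_\eta(P_0)-\nu^\circ|\leq\delta$. So $\EM|\nu_\eta(P_0)-\nu^\circ|\leq3\delta$. For $R=2(K+1)R_1$, condition (M) bounds the covariance of $\nu^\circ$ and its translate by $R$ by $\epsilon$. Replacing the two factors and $\bar\nu$ by their local versions costs $3\delta$ each, and the claim follows.
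\hfill$\Box$

\section{Dynamics bounds via the local winding number}
\label{sec-Dynamics}

\subsection{Mixing chains}

\begin{proposi}
\label{prop-Main}
For a critical family of chains satisfying {\rm (M)} there are $c>0$ and $L_0$ such that, for each $L\geq L_0$, some member of the family satisfies
$$
L\,Q_{2T}(L)+\theta_L(1/T)\;\geq\;c\qquad\mbox{for all }T>0\;.
$$
\end{proposi}

\noindent{\bf Proof.} Let $\delta<\frac1{10}$ be an absolute constant to be fixed below, and define $\eta$ by $\theta_L(\eta)=\delta$. We first choose a member with $\bar\nu(1-\bar\nu)\geq\frac15$. In case (S), \eqref{eq-Half} gives $|2\bar\nu-1|\leq\varrho(\eta)\leq2\delta$, which suffices. In case (P), $\eta$ and $\bar\nu$ are continuous in $\lambda$. Since $m_\eta(I_L)\geq2L\eta^2/(\eta^2+4b^2)$, one has $\eta\to0$ as $L\to\infty$. The winding numbers at the two ends are $0$ and $1$ by \eqref{eq-NuChain}. For large $L$ there is thus a $\lambda$ with $\bar\nu=\frac12$.

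If $\theta_L(1/T)\geq\delta$ there is nothing to prove, so assume $1/T<\eta$. Take $R$ from Lemma~\ref{lem-Decor} and set $S=[0,R)$, $\nu=\nu_\eta(P_0)$ and $\nu'=\nu_\eta(P_R)$. If $S$ is opaque, then \eqref{eq-NuChain}, Lemma~\ref{lem-Screen}(iii) and Proposition~\ref{prop-SumRule} give
$$
\nu(1-\nu)\;\leq\;2\,\|[\chi_S,G_\eta]\|_2^2\;\leq\;C\,\Phi(S)\;.
$$
Furthermore $\nu-\nu'=\nu_\eta(\chi_S)$ and $\Tr(J\chi_S)=0$. Proposition~\ref{prop-SumRule} with $\eta'=1/T$ and \eqref{eq-Charge} give
$$
|\nu-\nu'|\;\leq\;C\,\Phi(S)+m_{1/T}(S)\;.
$$
The quantity $\nu(1-\nu')$ is at most $1$ and at most $\nu(1-\nu)+|\nu-\nu'|$. By Lemma~\ref{lem-Decor},
\begin{equation}
\label{eq-Almost}
\tfrac15\;\leq\;11\,\delta+C\,\EM\min\{1,\Phi(S)\}+\EM\min\{1,m_{1/T}(S)\}\;.
\end{equation}
If $x\in S$, $y\notin S$ and $|x-y|<L$, then $x$ lies in $I_L$ or in $R+I_L$. So \eqref{eq-Pi} implies
$$
\Phi(S)\;\leq\;2\,m_\eta(I_L)+2\,m_\eta(R+I_L)+2\sum_{x\in S}\,\sum_{|y-x|\geq L}p_{2T}(x,y)\;,
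$$
and hence $\EM\min\{1,\Phi(S)\}\leq8\delta+2R\,Q_{2T}(L)$. Covering $S$ by even translates of $I_L$ bounds the last term in \eqref{eq-Almost} by $C(R/L)\,\theta_L(1/T)$. Altogether
$$
\tfrac15\;\leq\;C\,\delta+C\,C_\delta\big(L\,Q_{2T}(L)+\theta_L(1/T)\big)
$$
with an absolute constant $C$. Choose $\delta$ such that $C\delta\leq\frac1{10}$.
\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{theo-Mixing}. Apply Proposition~\ref{prop-Main} at time $T/2$. It remains to make $\theta_L(2/T)$ smaller than $c/2$. As $\theta_L(2/T)\leq8L\varrho(1/T)$, this holds for $L\leq c\,\ell(T)/16$. Under the tightness assumption, use \eqref{eq-Theta} with $\kappa=1$ and a large fixed $k$, together with $\Lambda([0,R))\leq R\exp(2\max_{0\leq x\leq R}|w_x|)$. This gives the same bound for $L\leq c'(\log T)^{1/\alpha}$. The statements on the moments follow from $M_q(T)\geq L^qQ_T(L)$ and, in case (S), from $M_1(T)=\sum_{L\geq1}Q_T(L)$.
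\hfill$\Box$

\subsection{Ergodic systems with several channels}

The following argument decomposes the energy axis into scales and interpolates on each. This is similar in spirit to the Besov space estimates of \cite{SSt}.

\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{theo-Ergodic}. Set $\eta_k=2/T_k$, and let $s_k$ be the $k$-th term of \eqref{eq-Series} for one member of the family. Apply Proposition~\ref{prop-SumRule} with $S=[0,\infty)$, $\eta=\eta_k$, $\eta'=\eta_{k+1}$ and $T=T_{k+1}/2$. Exactly $r$ pairs $y<0\leq x$ have $x-y=r$. Stationarity, H\"older's inequality and \eqref{eq-Pi} therefore give
$$
\EM\,\Phi(S)\;\leq\;\sum_{y=0,1}\sum_x|x-y|\,\EM\,\pi(x,y)\;\leq\;\big(4\varrho(\eta_k)\big)^{1-\frac1q}\big(4M_q(T_{k+1})\big)^{\frac1q}\;\leq\;16\,s_k\;.
$$
With \eqref{eq-Quant} one obtains
$$
\EM\,|\nu_{\eta_{k+1}}(P_0)-\nu_{\eta_k}(P_0)|\;\leq\;C s_k\;,
\qquad
\EM\dist(\nu_{\eta_k}(P_0),\ZM)\;\leq\;Cs_k+C\varrho(\eta_k)\;.
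$$
Suppose that the series \eqref{eq-Series} converges. Then $\nu_{\eta_k}(P_0)$ converges in $L^1$ to an integer-valued random variable $\nu_0$. The relation $J_1t_1=-t_1J_0$ implies $\Tr(J_0+J_1)=0$, so \eqref{eq-Charge} gives $\EM|\nu_\eta(P_0)-\nu_\eta(P_2)|\leq2\varrho(\eta)$. Hence $\nu_0$ is invariant under the shift by two sites, and by ergodicity it is a constant integer.

In case (S) this contradicts \eqref{eq-Half}. In case (P) the continuous functions $\lambda\mapsto\EM\nu_{\eta_k}(P_0)$ converge uniformly. Their limit is continuous and integer-valued, so it takes the same value at both ends, again a contradiction.

Finally take $T_k=\exp(2^k)$. If $\varrho(1/T)\leq C(\log T)^{-1/\alpha}$ and $M_q(T)\leq(\log T)^{(q-1)/\alpha-\epsilon}$ for large $T$, the terms of \eqref{eq-Series} are at most $C2^{-k\epsilon/q}$, which is impossible. The last claim is Lemma~\ref{lem-DOS}.
\hfill$\Box$

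\subsection{Finite samples}

\noindent{\bf Proof} of Theorem~\ref{theo-Finite}. The entries of $e^{-\imath H^Nt}$ are real between sites of equal parity and imaginary otherwise. So, as observed in \cite{MS}, the two sites of the initial state do not interfere. Let $x_0$ be the even one. It suffices to show
\begin{equation}
\label{eq-FiniteGoal}
\EM\sum_{|y-x_0|\geq R/10}p_{2T}(x_0,y)\;\geq\;\frac cR
\end{equation}
for $H^N$, whenever $R$ is a large multiple of $10$ with $R\leq N/8$ and $2R^\alpha\leq\log T$.

Put $\Gamma=R^\alpha$ and $\eta=e^{-\Gamma/2}$. Let $F(s)=-|s|$ on $[-1,1]$ and $F(s)=s-2$ on $[1,3]$. By stationarity and the support assumption, the event
$$
{\cal E}\;=\;\big\{|w_x-\Gamma F(x/R)|\leq\Gamma/100\ \mbox{ for }-R\leq x\leq3R\big\}
$$
has probability at least $c$ for large $R$. Let $U$ be the set of even $x$ with $|x|\leq R/10$, and $\Sigma=\sum_{x\in U}\psi_x^2\geq1$. On ${\cal E}$, restrict the chain to any interval containing $[-R,3R]$. For $x\in U$ and odd $y$ with $|y|\leq R/5$, we claim that
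\begin{equation}
\label{eq-Three}
m_\eta(x)\;\geq\;\frac{\psi_x^2}{2\Sigma}\;,\qquad
m_\eta(y)\;\leq\;e^{-\Gamma/2}\;,\qquad
m_{1/T}(x)\;\leq\;e^{-\Gamma}\;.
\end{equation}
For the first bound use \eqref{eq-mLower} with $z=-z'=R-1$. Each term on its right side which is not part of $\Sigma$ is at most $e^{-0.18\Gamma}$. For the second, \eqref{eq-mUpper} with $z=R-1$ gives $2Re^{-0.56\Gamma}+e^{-1.54\Gamma}$. For the third, \eqref{eq-mUpper} with $z=3R$ gives $(4R+1)e^{-1.96\Gamma}$. This proves \eqref{eq-Three} for large $R$.

Let $\mu_x$ be the spectral measure of $|x\rangle$. The odd part of $E\mapsto u(E)e^{-\imath Et}$ is $\imath$ times its imaginary part. The time average of the square of this imaginary part is at least $|u(E)|^2/4$ if $|E|\geq2/T$. Therefore
$$
\sum_{y\text{ odd}}\pi(x,y)\;\geq\;\frac14\int_{|E|\geq2/T}|u(E)|^2\,\mu_x(dE)\;\geq\;\frac1{11}\big(m_\eta(x)-5\,m_{1/T}(x)\big)\;.
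$$
For odd $y$ with $|y-x|<R/10$ one has $\pi(x,y)\leq2m_\eta(y)\leq2e^{-\Gamma/2}$, while $\pi\leq2p_{2T}$ for all other $y$. Hence, on ${\cal E}$,
$$
\sum_{|y-x|\geq R/10}p_{2T}(x,y)\;\geq\;\frac{\psi_x^2}{44\,\Sigma}-CR\,e^{-\Gamma/2}\;.
$$
For each $x\in U$ apply this to the interval $[1,N]+x-x_0$. By stationarity the expectation of the left side equals that in \eqref{eq-FiniteGoal}. Summing over $x\in U$ proves \eqref{eq-FiniteGoal}.
\hfill$\Box$

\section{Optimality and comments}
\label{sec-Optimal}

\subsection{Localization by weak bonds}

Consider a chain, not necessarily stationary, for which the $h_n=-\log t_n\geq0$ are independent and have densities of uniformly bounded total variation. Let $I=[y,y+L)$ and $I'=[y',y'+L)$ with $y'\geq y+4L$. The bond $n$ joins $n-1$ to $n$. The two {\it flanks} of $I$ are the sets of bonds $(y-L,y]$ and $[y+L,y+2L)$, and likewise for $I'$. The {\it middle bonds} are those in $[y+2L,y+3L)$. Let $s$ be the largest integer such that each of the four flanks contains a bond with $h_n\geq s$.

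\begin{lemma}
\label{lem-Weak}
For each integer $s_0\geq3$ there is an event ${\cal R}$, not depending on the middle bonds, with $\PM({\cal R})\leq CL^6e^{-s_0/8}$ and such that, outside ${\cal R}$ and if $s\geq s_0$,
$$
\sup_t\|\chi_Ie^{-\imath Ht}\chi_{I'}\|_2\;\leq\;3\,e^{-s/2}+\big\|\chi_I\,\chi(|H|\leq e^{-s/4})\big\|_2\;.
$$
\end{lemma}

\noindent{\bf Proof.} Choosing one bond in each flank delimits disjoint boxes $B\supset I$ and $B'\supset I'$ of length at most $3L$. There are $L^4$ such choices. Let ${\cal R}$ be the event that, for some choice and some integer $j\geq s_0$, there are eigenvalues $E$ of $H_B$ and $E'$ of $H_{B'}$ with $|E|\geq\frac12e^{-j/4}$ and $|E-E'|<2e^{-j/2}$.

Both spectra are symmetric, so one may assume $E>0$. Given $E'$, the number $\log E$ must then lie in a fixed interval of length $8e^{-j/4}$. Adding $\sigma$ to all $h_n$ within $B$ lowers each $\log E$ by $\sigma$, and it changes their joint law by at most $CL\sigma$ in total variation. Averaging over $\sigma\in[0,e^{-j/8}]$ shows that some eigenvalue of $H_B$ meets the condition with probability at most $CLe^{-j/8}$. Summing over $E'$, the boxes and $j$ gives the bound on $\PM({\cal R})$.

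Now choose the four bonds with $h_n\geq s$. Let $A$ be the set of energies of modulus larger than $e^{-s/4}$ which are at distance at least $e^{-s/2}$ from the spectrum of $H_B$. Let $A'$ be the set of the remaining energies of modulus larger than $e^{-s/4}$. Outside ${\cal R}$, the set $A'$ is at distance at least $e^{-s/2}$ from the spectrum of $H_{B'}$. Summing over an orthonormal eigenbasis $\phi_i$ of $H_B$ with eigenvalues $E_i$, one finds
$$
\|\chi(H\in A)\chi_B\|_2^2\;\leq\;e^s\sum_i\|(H-E_i)\phi_i\|^2\;\leq\;2\,e^{-s}\;.
$$
The same holds for $A'$ and $B'$. Splitting $e^{-\imath Ht}$ into its three spectral parts proves the claim.
\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{theo-Optimal}(i). We first bound $\varrho$. Truncate the $h_n$ at $AR^{1/\beta}$ with $A\geq1$. Their means cancel in pairs in $w$, and Kolmogorov's inequality gives
$$
\PM\Big(\max_{0\leq x\leq R}|w_x|>2AR^{1/\beta}\Big)\;\leq\;CA^{-\beta}\;.
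$$
So for large $\Gamma$ there is an even $R\geq c\Gamma^\beta$ such that $\Lambda([0,R))\leq e^\Gamma$ with probability at least $\frac12$. Partition $[0,\infty)$ successively into shortest intervals of even length with $\Lambda>e^\Gamma$. Their lengths are i.i.d.\ with mean at least $R/2$. By Lemma~\ref{lem-Screen}(i), applied after removing the last two sites, each carries a weight $m_{e^{-\Gamma}}$ of at most $12$. The law of large numbers and the ergodic theorem give
\begin{equation}
\label{eq-Heavy}
\varrho(e^{-\Gamma})\;\leq\;C\,(1+\Gamma)^{-\beta}\;,\qquad\Gamma\geq0\;.
\end{equation}
The lower bounds on the moments now follow from Theorem~\ref{theo-Mixing}.

For the upper bounds take $s_0=\lceil3+L^{1/(2\beta)}\rceil$ in Lemma~\ref{lem-Weak}. Then $\PM(s<s_0)\leq4e^{-c\sqrt L}$. By the lemma and \eqref{eq-Rank}, $\sup_t\|\chi_Ie^{-\imath Ht}\chi_{I'}\|_2^2$ is bounded by
$$
Z\;=\;L\,\chi\big({\cal R}\cup\{s<s_0\}\big)+C+4\Tr\frac{e^{-s/2}}{e^{-s/2}+H_I^2}\;.
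$$
The variable $s$ is independent of $H_I$. The variables $(1+h_n)^{-\beta}$ are uniform on $[0,1]$, so $\EM(1+s)^{-\beta}\leq C/L$. With \eqref{eq-Rank} and \eqref{eq-Heavy} this gives $\EM Z\leq C$.

Let $h^*$ be the largest $h_n$ among the middle bonds. It is independent of $Z$. Removing that bond and using Duhamel's formula gives $\|\chi_Ie^{-\imath Ht}\chi_{I'}\|_2^2\leq2t^2e^{-2h^*}$. For $t\leq T$ it follows that
$$
\EM\,\|\chi_Ie^{-\imath Ht}\chi_{I'}\|_2^2\;\leq\;\EM(1+Z)\;\EM\min\{1,2T^2e^{-2h^*}\}\;.
$$
Let $T\geq e$ and $\kappa=L/(\log T)^\beta$. If $\kappa\geq1$, then $h^*\leq(1+\kappa^{1/(2\beta)})\log T$ has probability at most $e^{-c\sqrt\kappa}$, and otherwise $T^2e^{-2h^*}\leq e^{-2\kappa^{1/4}}$. So the right side is at most $Ce^{-c\kappa^{1/4}}$, and this is trivially true for $\kappa<1$ as well. Averaging over the initial site in $I$ and covering the final sites by six intervals $I'$ yields
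$$
Q_T(5L)-Q_T(10L)\;\leq\;\frac CL\,\exp\Big(-c\,\big(L/(\log T)^\beta\big)^{\frac14}\Big)\;.
$$
Without the exponential factor this holds for all $T$. Summation over dyadic $L$ gives the upper bounds on $Q_T$ and $M_q$. Comparing them with Theorem~\ref{theo-Mixing} shows that \eqref{eq-Heavy} is sharp.
\hfill$\Box$

\subsection{Ergodicity does not give a bound at all times}

The proof is a Baire category argument of the kind introduced in \cite{Sim}. It uses the following result of Parthasarathy \cite{Par}: for a compact interval $V$, the invariant measures carried by one periodic orbit are weakly dense among the shift-invariant probability measures on $V^\ZM$.

\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{theo-Optimal}(ii). Let ${\cal M}$ be the set of shift-invariant laws on $[0,1]^\ZM$ with $\EM\log(1/t_0)\leq1$. It is weakly compact and metrizable. Replacing $t_n$ by $\max\{t_n,\epsilon\}^{1-\epsilon}$ and applying Parthasarathy's result on $[\epsilon,1]$ shows that periodic laws with $\EM\log(1/t_0)<1$ are dense in ${\cal M}$.

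The laws which are ergodic under the shift by two form a $G_\delta$ in ${\cal M}$, since the extreme points of a compact metrizable convex set do. They are also dense. Indeed, in a periodic sequence insert a hopping equal to $1$ after each period, independently with a small probability. The stationary version is a function of an irreducible aperiodic finite Markov chain.

Next we show that laws with $\sup_TM_q(T)<\infty$ for all $q$ are dense. Let $h^0_n=-\log t_n^0$ be periodic with even period. After a shift, its mean over odd $n$ is at least its mean over even $n$. Set $h_n=h_n^0+\epsilon\xi_n$ with independent $\xi_n$. For even $n$ let $\xi_n$ be uniform on $[0,1]$, and for odd $n$ let $\PM(\xi_n>2+r)=(1+r)^{-3/2}$, $r\geq0$. Then, for every realization,
$$
w_y-w_x\;\leq\;C-\tfrac\epsilon2\,(y-x)\;,\qquad x<y\;.
$$
Let $\Delta$ be an interval of even length starting at an odd site. By the proof of Lemma~\ref{lem-Screen}, the non-zero entries of $H_\Delta^{-1}$ above the diagonal have modulus $e^{w_y-w_x}$. So $\|H_\Delta^{-1}\|$ is bounded uniformly, and $H$ has a deterministic spectral gap around $0$. Apply Lemma~\ref{lem-Weak} with $s_0=\lceil3+L^{1/3}\rceil$. For large $L$ its last term vanishes, and $\PM(s<s_0)\leq4e^{-c\sqrt L}$. Hence $\EM\sup_t|\langle x|e^{-\imath Ht}|y\rangle|^2\leq Ce^{-c|x-y|^{1/3}}$. A uniformly random shift of this sequence has bounded moments. For small $\epsilon$ its law belongs to ${\cal M}$ and is close to the periodic one.

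For fixed $q$ and $T$, the moment $M_q(T)$ is continuous on ${\cal M}$, as one sees by expanding $e^{-\imath Ht}$ in a power series. Thus the set of laws with $M_n(T)<\varphi(T)$ for some $T>n$ is open and dense, for every integer $n\geq1$. By Baire's theorem, some law which is ergodic under the shift by two lies in all these sets. As $M_q\leq M_n$ for $q\leq n$, it has the required property.
\hfill$\Box$

\subsection{Open questions}

Three points are not settled here. First, the bound at all times is proved for one channel only. Proposition~\ref{prop-SumRule} holds for every $W$, but we have no substitute for Lemma~\ref{lem-Screen} when $W>1$. Second, along a path Theorems~\ref{theo-Mixing} and \ref{theo-Ergodic} bound the supremum over $\lambda$. A bound at a fixed transition point is obtained only under self-duality or under the invariance principle of Theorem~\ref{theo-Finite}. Third, we do not know whether that invariance principle can be replaced by self-duality and (M) for a finite sample with a prescribed initial site.

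\begin{thebibliography}{99}

\bibitem{BAK} D.~Bagrets, A.~Altland, A.~Kamenev, {\sl Sinai diffusion at quasi-1D topological phase transitions}, Phys. Rev. Lett. {\bf 117}, 196801 (2016).

\bibitem{BiS} M.~Sh.~Birman, M.~Solomyak, {\sl Double operator integrals in a Hilbert space}, Integral Equations Operator Theory {\bf 47}, 131-168 (2003).

\bibitem{BMSA} P.~W.~Brouwer, C.~Mudry, B.~D.~Simons, A.~Altland, {\sl Delocalization in coupled one-dimensional chains}, Phys. Rev. Lett. {\bf 81}, 862-865 (1998).

\bibitem{Car} F.~Cardano et al., {\sl Detection of Zak phases and topological invariants in a chiral quantum walk of twisted photons}, Nature Commun. {\bf 8}, 15516 (2017).

\bibitem{CS} W.~Craig, B.~Simon, {\sl Log H\"older continuity of the integrated density of states for stochastic Jacobi matrices}, Commun. Math. Phys. {\bf 90}, 207-218 (1983).

\bibitem{DT} D.~Damanik, S.~Tcheremchantsev, {\sl Power-law bounds on transfer matrices and quantum dynamics in one dimension}, Commun. Math. Phys. {\bf 236}, 513-534 (2003).

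\bibitem{DSS} J.~De Moor, C.~Sadel, H.~Schulz-Baldes, {\sl Footprint of a topological phase transition on the density of states}, Lett. Math. Phys. {\bf 113}, 96 (2023).

\bibitem{Dys} F.~J.~Dyson, {\sl The dynamics of a disordered linear chain}, Phys. Rev. {\bf 92}, 1331-1338 (1953).

\bibitem{FHEA} I.~C.~Fulga, B.~van Heck, J.~M.~Edge, A.~R.~Akhmerov, {\sl Statistical topological insulators}, Phys. Rev. {\bf B 89}, 155424 (2014).

\bibitem{GKS} F.~Germinet, A.~Klein, J.~H.~Schenker, {\sl Dynamical delocalization in random Landau Hamiltonians}, Annals Math. {\bf 166}, 215-244 (2007).

\bibitem{GS} G.~M.~Graf, J.~Shapiro, {\sl The bulk-edge correspondence for disordered chiral chains}, Commun. Math. Phys. {\bf 363}, 829-846 (2018).

\bibitem{JL} S.~Jitomirskaya, Y.~Last, {\sl Power-law subordinacy and singular spectra I. Half-line operators}, Acta Math. {\bf 183}, 171-189 (1999).

\bibitem{JSS} S.~Jitomirskaya, H.~Schulz-Baldes, G.~Stolz, {\sl Delocalization in random polymer models}, Commun. Math. Phys. {\bf 233}, 27-48 (2003).

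\bibitem{KNS} I.~Kimchi, A.~Nahum, T.~Senthil, {\sl Valence bonds in random quantum magnets: theory and application to YbMgGaO$_4$}, Phys. Rev. {\bf X 8}, 031028 (2018).

\bibitem{KV} M.~Kotowski, B.~Vir\'ag, {\sl Dyson's spike for random Schr\"odinger operators and Novikov-Shubin invariants of groups}, Commun. Math. Phys. {\bf 352}, 905-933 (2017).

\bibitem{KL} P.~L.~Krapivsky, J.~M.~Luck, {\sl Dynamics of a quantum particle in low-dimensional disordered systems with extended states}, {\tt arXiv:1101.2101}.

\bibitem{KB} A.~Krishna, R.~N.~Bhatt, {\sl Beyond universal behavior in the one-dimensional chain with random nearest neighbor hopping}, {\tt arXiv:2004.00064}.

\bibitem{MS} D.~Markovi\'c, H.~Schulz-Baldes, {\sl Logarithmic transport at topological phase transitions of one-dimensional chiral quantum systems}, {\tt arXiv:2609.28688}.

\bibitem{MSHP} I.~Mondragon-Shem, T.~L.~Hughes, J.~Song, E.~Prodan, {\sl Topological criticality in the chiral-symmetric AIII class at strong disorder}, Phys. Rev. Lett. {\bf 113}, 046802 (2014).

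\bibitem{PSMW} Y.~Panahi, S.~Sahu, N.~Manjunath, C.~Wang, {\sl Quantum criticality at strong randomness: a lesson from anomaly}, {\tt arXiv:2602.02648}.

\bibitem{PRR} G.~Panati, C.~Rojas-Molina, V.~Rossi, {\sl Dynamical delocalization in disordered 2D Chern insulators}, {\tt arXiv:2604.27194}.

\bibitem{Par} K.~R.~Parthasarathy, {\sl On the category of ergodic measures}, Illinois J. Math. {\bf 5}, 648-656 (1961).

\bibitem{PS} E.~Prodan, H.~Schulz-Baldes, {\sl Bulk and Boundary Invariants for Complex Topological Insulators: From $K$-Theory to Physics}, (Springer, Cham, 2016).

\bibitem{SSt} H.~Schulz-Baldes, T.~Stoiber, {\sl Harmonic Analysis in Operator Algebras and its Applications to Index Theory and Topological Solid State Systems}, (Springer, Cham, 2022).

\bibitem{Sim} B.~Simon, {\sl Operators with singular continuous spectrum: I. General operators}, Annals Math. {\bf 141}, 131-145 (1995).

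\end{thebibliography}
\end{document}
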